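# Non-abelian $H^2$ and local-global principles for arbitrary families of fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flicker, Scheiderer and Sujatha proved that over a perfect field of virtual cohomological dimension one, a non-abelian $2$-cohomology class is neutral if it is neutral over all real closures. We replace the real closures by an arbitrary family of extension fields. Over any field, the principle holds for all affine gerbes once it holds for the finite ones, and then for all algebraic gerbes if the family is compact. Over a perfect field it is therefore equivalent to relative projectivity of the absolute Galois group. We also give two purely cohomological criteria, one for local fields with pro-$\ell$ Galois groups and one for absolute values, and applications to homogeneous spaces.

## 0. Introduction

Let $k$ be a field with absolute Galois group $\Gamma$. A $k$-kernel $L$ is a smooth algebraic group over the separable closure $k_s$, with a continuous semilinear outer action of $\Gamma$. It has a cohomology set $H^2(k,L)$, containing a subset $N^2(k,L)$ of neutral elements. Geometrically, a class in $H^2(k,L)$ is a gerbe over $k$, and it is neutral when the gerbe has a $k$-point. Gerbes also make sense for non-smooth groups, and we allow these.

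Grothendieck proved that all classes are neutral if $k$ is perfect and $\operatorname{cd}(k)\le1$ ([Sp], Thm. 3.5). Flicker, Scheiderer and Sujatha extended this to perfect fields with $\operatorname{vcd}(k)\le1$. There a class is neutral as soon as it is neutral over every real closure ([FSS], Thm. 3.1). For real closures the bound cannot be relaxed: applied to modules induced from $k(\sqrt{-1})$, the principle forces $\operatorname{vcd}(k)\le1$.

To reach fields of larger dimension one must admit other local fields, such as henselizations or $p$-adic closures. So let $\mathcal F$ be any family of extension fields of $k$. A gerbe satisfies the *local-global principle for $\mathcal F$* if it has a $k$-point as soon as it has a point over every $F\in\mathcal F$. We ask for which pairs $(k,\mathcal F)$ all gerbes do so.

For finite étale gerbes the question belongs to group theory. One calls $\Gamma$ *$\mathcal F$-projective* if an extension $E$ of $\Gamma$ by a finite group splits whenever all the maps $\Gamma_F\to\Gamma$ lift to $E$. Such conditions were studied by Haran and Jarden for real and $p$-adic closures [HJ1], [HJ2]; see also [K]. Haran [H] gave a cohomological characterization in the real case. Wilkes [W] and Zalesskii [Z] gave ones for prosolvable groups.

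Reductions from algebraic groups to finite groups also have a long history. Finite subgroups meeting every connected component were constructed by Borel and Serre, Brion and Lucchini Arteche; see [LA]. Chernousov, Gille and Reichstein [CGR] showed that a reductive group has one finite subgroup to which its torsors over all extension fields reduce. Over number fields, Demarche and Lucchini Arteche [DLA] reduced the Brauer–Manin conjecture for homogeneous spaces to finite stabilizers. Their reduction needs an approximation hypothesis in addition to the Hasse principle.

Our main result, Theorem (3.2), applies to every field $k$ and every family $\mathcal F$. It says:

a) If all finite gerbes satisfy the local-global principle for $\mathcal F$, then so do all affine gerbes.

b) If moreover $\mathcal F$ is compact, then so do all gerbes. Finite families, the real closures and the $p$-adic closures are compact families.

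c) If $k$ is perfect, the hypothesis of a) holds if and only if $\Gamma$ is $\mathcal F$-projective.

No bound on the dimension of $k$ and no approximation property is assumed. Examples show that compactness is needed in b), that perfectness is needed in c), and that commutative gerbes do not suffice in a).

The induction in [FSS] rests on finding global splittings with prescribed local behaviour, which is not possible in this generality. We prove instead that a gerbe contains a finite subgerbe to which given points lift (Theorem (2.1)). In the affine case one subgerbe serves for all points over all fields.

The hypothesis of [FSS] is a condition on commutative cohomology, and we give two criteria of that kind as well. The first, Theorem (4.3), covers all gerbes when $k$ is perfect and the local Galois groups are pro-$\ell$. Groups of order two give back Theorem 3.1c) of [FSS]. The second, Theorem (4.4), concerns absolute values on an arbitrary field. There the Hasse principle for Brauer groups alone gives the local-global principle, with approximation, for all gerbes with solvable component group. We have not removed this solvability hypothesis. Doing so would realize every finite group as a Galois group over $\mathbb Q^{\mathrm{ab}}$; see (4.14).

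Section 1 collects facts on gerbes. Section 2 constructs the finite subgerbes, and Section 3 deduces the main theorem. Section 4 contains the cohomological criteria, and Section 5 the applications.

**Notations and conventions.** We fix separable and algebraic closures $k_s\subset\bar k$, and write $p=\operatorname{char}(k)$. Group schemes are of finite type, but need not be smooth or affine. Reductive groups are connected. Algebraic stacks are as in [LMB]. A point *lifts* along $\mathcal X'\to\mathcal X$ if it is isomorphic to the image of a point of $\mathcal X'$ over the same ring. Homomorphisms of topological groups are continuous.

## 1. Gerbes and non-commutative $H^2$

**(1.1)** By a *gerbe* over $k$ we mean an algebraic stack $\mathcal G$ of finite type over $k$ with $\mathcal G_{\bar k}\cong BG$ for some group scheme $G$. We call $G$ the *group* of $\mathcal G$. The gerbe is called affine, finite, étale or infinitesimal if $G$ is so. A morphism of algebraic stacks which is an fppf gerbe is smooth; in particular $\mathcal G(k_s)\ne\emptyset$. A point of $\mathcal G$ over a filtered union of $k$-algebras comes from one of them.

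**(1.2)** Suppose that $G$ is smooth. Then all objects of $\mathcal G(k_s)$ are isomorphic. We choose one, $o$, and regard $G=\operatorname{Aut}(o)$ as a $k_s$-group. The pairs consisting of $s\in\Gamma$ and an isomorphism ${}^so\to o$ form an extension
$$1\to G(k_s)\to E\to\Gamma\to1,\tag{1}$$
and $E$ acts on $G$ by semilinear automorphisms. This defines a kernel $L$ and a class in $H^2(k,L)$. Conversely, a $2$-cocycle in the sense of [FSS], (1.17), is a Galois descent datum on $BG$, so every class arises in this way. The class is neutral if and only if $\mathcal G(k)\neq\emptyset$. See [G], and [DLA], §2.2.

Étale gerbes correspond to extensions $E$ of $\Gamma$ by finite groups. Such a gerbe has a point over a field $F\supset k$ if and only if $\Gamma_F\to\Gamma$ lifts to $E$.

**(1.3)** Let $N$ be a flat closed subgroup of the inertia stack of $\mathcal G$. Rigidification ([AOV], Appendix A) gives a gerbe $\mathcal G/N$ with group $G/N$. The morphism $\mathcal G\to\mathcal G/N$ is smooth, and its fibres are gerbes with group $N$.

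One may take for $N$ a Frobenius kernel or the identity component; we put $\mathcal G^{\mathrm{et}}=\mathcal G/G^0$. If $G$ is smooth, one may take any $k_s$-subgroup scheme stable under $E$, by Galois descent.

**(1.4)** A *subgerbe* of $\mathcal G$ is a representable morphism of gerbes $\mathcal H\to\mathcal G$. The group of $\mathcal H$ is then a subgroup of $G$. The preimage in $\mathcal G$ of a subgerbe of $\mathcal G/N$ is a subgerbe, whose group is the corresponding preimage in $G$. A point of $\mathcal G$ lifts to it if and only if its image lifts to the given subgerbe.

Suppose that $G$ is smooth and $G^0$ is reductive. Consider pairs $(x,T)$, where $x$ is an object of $\mathcal G$ and $T$ is a maximal torus of $\operatorname{Aut}(x)^0$. Maximal tori are étale locally conjugate, so these pairs form a subgerbe $\mathcal N$. Its group is $N_G(T)$, with identity component $T$. Every point of $\mathcal G$ over a field lifts to $\mathcal N$, because maximal tori exist over every field ([SGA3], XIV, 1.1).

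**(1.5) Lemma.** *After dividing $\mathcal G$ at most twice by a Frobenius kernel, its group $G$ is smooth and has $E$-stable $k_s$-subgroups $U\subset G_{\mathrm{aff}}\subset G^0$ such that $U$ is split unipotent, $G_{\mathrm{aff}}/U$ is reductive, and $G^0/G_{\mathrm{aff}}$ is an abelian variety.*

*Proof.* For a smooth group over $\bar k$ such normal subgroups exist and are unique, by Chevalley's theorem. This settles the case $p=0$.

Let $p>0$. The quotient by a sufficiently high Frobenius kernel is smooth ([SGA3], VII$_A$, 8.3), so assume $G$ smooth. Its quotient by the $r$-th Frobenius kernel is then $G^{(p^r)}$. This is the base change of $G$ to $k_s^{1/p^r}$, transported along $k_s^{1/p^r}\cong k_s$. For large $r$ the two subgroups, and a composition series of $U$ with quotients $\mathbb G_a$, are defined over this field. Uniqueness makes the subgroups $E$-stable. $\square$

**(1.6) Lemma.** *Let $k$ be perfect and $\mathcal S$ a finite gerbe. Then $\mathcal S(B)\to\mathcal S^{\mathrm{et}}(B)$ is an equivalence for every étale $k$-algebra $B$.*

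*Proof.* It is an equivalence over $\bar k=k_s$. Apply Galois descent. $\square$

## 2. Finite subgerbes

**(2.1) Theorem.** *Let $\mathcal G$ be a gerbe over a field $k$, and let $\mathcal P$ be a collection of points of $\mathcal G$ over extension fields of $k$. Suppose that $\mathcal G$ is affine or that $\mathcal P$ is finite. Then $\mathcal G$ has a finite subgerbe, defined over $k$, to which every member of $\mathcal P$ lifts.*

For $\mathcal G=BG$ with $G$ reductive this follows from [CGR], Thm. 1.2. The torus case of the next lemma follows the idea of their Proposition 3.1.

**(2.2) Lemma.** *The theorem holds if $G$ is smooth and $C=G^0$ is a torus, an abelian variety, or a commutative split unipotent group.*

*Proof.* Put $\mathcal E=\mathcal G^{\mathrm{et}}$. Its extension (1) is the profinite group $\Pi=E/C(k_s)$. As an extension of $\Pi$, the group $E$ has a class $c\in H^2(\Pi,C(k_s))$.

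There is a finite $\Pi$-stable subgroup scheme $H\subset C$ such that $c$ dies in $H^2(\Pi,(C/H)(k_s))$. If $C$ is a torus or an abelian variety, take $H=C[m]$ with $mc=0$; the map $C\to C/H\cong C$ is multiplication by $m$. If $C$ is unipotent and $p=0$, then $c=0$. If $C$ is unipotent and $p>0$, then $C(k_s)$ is a discrete torsion module. In this case take the finite submodule generated by the values of a cocycle.

By (1.4) we may replace $\mathcal G$ by $\mathcal G/H$. This changes neither $\mathcal E$ nor the type of $C$. Now $E\to\Pi$ splits, so $\mathcal G\to\mathcal E$ has a section $\sigma$. This section is a finite subgerbe of $\mathcal G$.

Let $x\in\mathcal G(F)$ belong to $\mathcal P$, and let $y$ be its image in $\mathcal E(F)$. The fibre of $\mathcal G$ over $y$ is banded by an $F$-group $C_y$, which becomes isomorphic to $C$ over $F_s$. The point $\sigma(y)$ identifies this fibre with $BC_y$. So $x$ has a class $d(x)\in H^1(F,C_y)$, and $x$ lifts along $\sigma$ if $d(x)=0$.

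If $C$ is unipotent, then $C_y$ is split over $F_s$, hence over $F$ ([CGP], Thm. B.3.4). Thus $d(x)=0$.

In the other two cases there is an integer $n\ge1$ with $n\,d(x)=0$ for all $x\in\mathcal P$. For an abelian variety of positive dimension, $\mathcal P$ is finite and each $d(x)$ has finite order. A torus of dimension $e$ is split by a Galois extension whose group embeds in $\mathrm{GL}_e(\mathbb Z)$, hence in $\mathrm{GL}_e(\mathbb F_3)$. So for tori $n=|\mathrm{GL}_e(\mathbb F_3)|$ will do, by Hilbert's Theorem 90.

Passing to $\mathcal G/C[n]$, with the section induced by $\sigma$, replaces each $d(x)$ by $n\,d(x)=0$. The preimage of this section in $\mathcal G$ is the required subgerbe. $\square$

**(2.3)** We now prove Theorem (2.1), by induction on $\dim G$. Let $\dim G>0$. It suffices to find a subgerbe with a group of smaller dimension to which all members of $\mathcal P$ lift. Indeed, we then choose one lift of each member and apply the induction hypothesis.

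By (1.4), it is enough to do this for an iterated quotient of $\mathcal G$ whose group has positive dimension. So we may assume that $G$ is as in Lemma (1.5). If $G_{\mathrm{aff}}\ne G^0$, divide by $G_{\mathrm{aff}}$. If $U\neq G_{\mathrm{aff}}=G^0$, divide by $U$. If $U=G^0$, divide by $[U,U]$. Now $G^0$ is nontrivial, and is an abelian variety, a reductive group, or a commutative split unipotent group. If it is reductive and not a torus, take the subgerbe $\mathcal N$ of (1.4). In all other cases apply Lemma (2.2). $\square$

## 3. The local-global principle for a family of fields

**(3.1) Definition.** A family $\mathcal F$ of extension fields of $k$ is *compact* if the following holds. Whenever a finitely generated subextension $k\subset K_F\subset F$ is chosen for each $F\in\mathcal F$, there are $F_1,\dots,F_n\in\mathcal F$ such that every member of $\mathcal F$ contains a $k$-isomorphic copy of some $K_{F_i}$.

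Finite families are compact. So are the real closures and the $p$-adic closures of $k$, because the real and $p$-adic spectra are compact. Further examples appear in (4.1).

**(3.2) Theorem.** *Let $k$ be a field and $\mathcal F$ a family of extension fields of $k$. Consider the conditions:*

*(i) all gerbes over $k$ satisfy the local-global principle for $\mathcal F$;*

*(ii) all affine gerbes do;*

*(iii) all finite gerbes do;*

*(iv) $\Gamma$ is $\mathcal F$-projective.*

*Then (i) $\Rightarrow$ (ii) $\Leftrightarrow$ (iii) $\Rightarrow$ (iv). If $\mathcal F$ is compact, then (iii) $\Rightarrow$ (i). If $k$ is perfect, then (iv) $\Rightarrow$ (iii).*

*Proof.* By (1.2), condition (iv) is the principle for étale gerbes. So (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv).

Assume (iii), and let $\mathcal G$ have a point $x_F$ over each $F\in\mathcal F$. If $\mathcal G$ is affine, Theorem (2.1) gives a finite subgerbe $\mathcal S$ with a point over each $F$. Then $\mathcal S(k)\ne\emptyset$, and so $\mathcal G(k)\ne\emptyset$.

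If instead $\mathcal F$ is compact, descend each $x_F$ to a finitely generated subextension $K_F$, and choose $F_1,\dots,F_n$ as in (3.1). By Theorem (2.1), some finite subgerbe $\mathcal S$ has a point over each $K_{F_i}$. It then has a point over every $F\in\mathcal F$, and we conclude as before.

Finally let $k$ be perfect and assume (iv). If a finite gerbe $\mathcal S$ has a point over each $F$, so does $\mathcal S^{\mathrm{et}}$. Hence $\mathcal S^{\mathrm{et}}(k)\ne\emptyset$, and $\mathcal S(k)\ne\emptyset$ by Lemma (1.6). $\square$

In the language of kernels we obtain the analogues of all three principles of [FSS], Cor. 3.2.

**(3.3) Corollary.** *Let $k$ be perfect, and let $\mathcal F$ be a family of algebraic extensions such that $\Gamma$ is $\mathcal F$-projective. Let $L=(G,\kappa)$ be a $k$-kernel, and suppose that $G$ is affine or $\mathcal F$ is compact.*

*a) A class in $H^2(k,L)$ is neutral if it is neutral over every $F\in\mathcal F$.*

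*b) Two classes in $H^2(k,L)$ are equal if they are equal over every $F\in\mathcal F$.*

*c) $N^2(k,L)\ne\emptyset$ if $N^2(F,L)\ne\emptyset$ for every $F\in\mathcal F$.*

*Proof.* Part a) is the theorem. Let $Z$ be the reduced center of $L$. Two classes differ by a unique element of $H^2(k,Z)$, compatibly with restriction ([FSS], (1.24)). So b) follows from a) for $Z$.

For c), let $s\mapsto f_s$ be a continuous lift of $\kappa$. Put $g_{s,t}=f_sf_tf_{st}^{-1}$, an element of $\operatorname{Int}(G)=(G/Z)(\bar k)$. Then $(f,g)$ induces a $2$-cocycle for a kernel in $G/Z$. Its class is neutral over $F$ if and only if $s\mapsto h_sf_s$ is a homomorphism for some locally constant $h\colon\Gamma_F\to\operatorname{Int}(G)$. By [FSS], (1.12) and (1.27), this means $N^2(F,L)\ne\emptyset$. Apply a). $\square$

**(3.4) Remarks.** 1. The implication (iv) $\Rightarrow$ (iii) fails for imperfect fields. Let $k$ be the fixed field of a $p$-Sylow subgroup of the absolute Galois group of $\mathbb F_p(t)$, and let $\mathcal F=\{k_s\}$. Then $\Gamma$ is projective, but $H^2_{\mathrm{fppf}}(k,\mu_p)=\operatorname{Br}(k)[p]\ne0$.

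2. Commutative gerbes do not suffice in (iii). Let $k$ be an algebraic extension of $\mathbb C((x))((y))((z))$ with $\Gamma=\mathbb Z_2^2\times\mathbb Z_3$. Let $\mathcal F$ consist of the fixed field $F$ of $\mathbb Z_2^2$. For a commutative $k$-group $C$, the group $H^2(k,C)$ is $2$-primary, so it injects into $H^2(F,C)$.

We adapt an example of Baer on complements in finite groups. Let $P$ be the central product of $\mathrm{SL}_2(\mathbb F_3)$ and a quaternion group $\langle i',j'\rangle$. Let $N=\langle i,j\rangle$ be the quaternion subgroup of $\mathrm{SL}_2(\mathbb F_3)$. Map the three generators of $\Gamma$ to the classes in $P/N$ of $i'$, $j'$ and an element $c$ of order three. This map lifts to $P$ over $\Gamma_F$, since $ii'$ and $jj'$ commute. But the only lifts of the first two classes which can commute with a lift of the third are $\pm i'$ and $\pm j'$. These do not commute with each other, so there is no lift over $\Gamma$.

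**(3.5) Example.** Without compactness, (ii) does not imply (i).

Let $J$ be an elliptic curve over $\mathbb Q$, let $\ell$ be a prime, and let $P$ be the generic point of $J$. For each $n\ge1$ choose an embedding $\iota_n\colon\mathbb Q(J)\to\mathbb Q_\ell$ with $\iota_n(P)\in n!\,J(\mathbb Q_\ell)$.

Suppose that the $\iota_n$ have been extended to a countable field $K$. Let $V$ be a smooth geometrically integral $K$-variety which has a $\mathbb Q_\ell$-point under each $\iota_n$. By Baire's theorem, each $\iota_n$ extends to $K(V)$. Iterating, we obtain a countable field $k\supset\mathbb Q(J)$ over which all smooth geometrically integral varieties satisfy the Hasse principle for $\mathcal F=\{(\mathbb Q_\ell,\iota_n)\}_{n\ge1}$. A finite gerbe carries a faithful vector bundle, so it is of the form $[V/\mathrm{GL}_r]$ with $V$ a homogeneous space. By Hilbert's Theorem 90, (iii) holds, and hence so does (ii).

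Let $G$ be the extension of $J_k$ by $\mathbb G_m$ given by $P\in J(k)=\operatorname{Ext}^1(J_k,\mathbb G_m)$. For a field $F\supset k$, the kernel of $\operatorname{Br}(F)\to H^2(F,G)$ is the image of the boundary map
$$\delta_P\colon H^1(F,J)\to\operatorname{Br}(F),$$
which is additive in $P$. Choose $\beta\in\operatorname{Br}(\mathbb Q)$ with invariant $1/\ell$ at $\ell$, and let $\alpha$ be its image in $H^2(k,G)$.

The group $J(\mathbb Q_\ell)$ is the product of $\mathbb Z_\ell$ and a finite group, and $\iota_n(P)$ has infinite order. So some continuous character takes the value $1/\ell$ on $\iota_n(P)$. By Tate duality ([Mi], I, Cor. 3.4), $\alpha$ vanishes over every member of $\mathcal F$.

Now embed $k$ by $(\iota_n)_n$ in a non-principal ultrapower $F$ of $\mathbb Q_\ell$. There $P$ is divisible by every integer. Since $H^1(F,J)$ is torsion, $\delta_P=0$. Also $\beta_F\ne0$, since its Severi–Brauer variety has no point in the ultrapower. Hence $\alpha\ne0$.

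## 4. Cohomological approach

In this section we look for hypotheses which, like $\operatorname{vcd}(k)\le1$, involve only commutative cohomology.

**(4.1)** Let $A\ne0$ be a filtered union of finite étale $k$-algebras. Then $\operatorname{Spec}A$ is a boolean space whose local rings are separable algebraic extensions of $k$. We call these the *local fields*. A point over a local field spreads to a clopen neighbourhood. So the local fields form a compact family, and a gerbe has an $A$-point if and only if it has a point over each of them. Cohomology sets of $A$ are the direct limits over its finite étale subalgebras. Giving $A$ is the same as giving the profinite $\Gamma$-set $\operatorname{Hom}_k(A,k_s)$. There are two basic examples.

*Orderings.* For formally real $k$, take the set of involutions in $\Gamma$, with the conjugation action. The local fields are the real closures. The sets $H^2(A,L)$ and $N^2(A,L)$ are the global sections of the sheaves $\mathcal H^2(L)$ and $\mathcal N^2(L)$ of [FSS], §2. If $k$ has no orderings, take $A=k_s$.

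*Absolute values.* Let $k$ be separable algebraic over a field $k_0$. Let $S\neq\emptyset$ be a finite set of inequivalent nontrivial absolute values of $k_0$. Write $k_{0,v}$ for the separable closure of $k_0$ in its completion at $v$, and put $A=k\otimes_{k_0}\prod_{v\in S}k_{0,v}$. The local fields correspond to all places of $k$ above $S$.

For a prime $q$, put $C_q=\mu_q$ if $q\ne p$, and $C_p=\mathbb Z/p$. We consider two conditions, in which $K$ runs through all finite separable extensions of $k$:

**(H)** $\ H^1(K,C_q)\to H^1(K\otimes_kA,C_q)$ is surjective for all $K$ and $q$.

**(Br)** $\ \operatorname{Br}(K)\to\operatorname{Br}(K\otimes_kA)$ is injective for all $K$.

**(4.2) Definition.** An algebraic stack $\mathcal X$ over $k$ has *approximation* if, for every smooth morphism of algebraic stacks $Y\to\mathcal X_A$ with $Y(A)\ne\emptyset$, there is $x\in\mathcal X(k)$ such that $x_A$ lifts to $Y$. We say that $k$ is *dense in $A$* if $k$ is infinite and $\mathbb A^1$ has approximation.

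Taking $Y=\mathcal X_A$ shows that approximation implies the local-global principle.

In the example of absolute values, $k$ is dense in $A$. Indeed, a point of $Y$ over a field lifts to an affine smooth chart ([LMB], Thm. 6.3). Patching over a clopen partition of $\operatorname{Spec}A$, we may assume $Y$ affine. Then $Y$, its map to $\mathbb A^1$ and its point descend to $\prod_{w|S}K_w$, for some finite extension $K\subset k$ of $k_0$. Each $K_w$ is henselian, real closed or algebraically closed, so the image of $Y(K_w)$ in $K_w$ is open. Weak approximation in $K$ provides $x$.

**(4.3) Theorem.** *Let $k$ be perfect. Suppose that the absolute Galois groups of the local fields are pro-$\ell$ groups, for one prime $\ell$. Then $\mathcal G(k)\to\mathcal G(A)$ is essentially surjective for all gerbes $\mathcal G$ if and only if (H) and (Br) hold.*

**(4.4) Theorem.** *Let $k$ be any field which is dense in $A$. The following are equivalent:*

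*(i) (Br) holds;*

*(ii) every gerbe with solvable component group and with an $A$-point has a $k$-point;*

*(iii) every gerbe with solvable component group has approximation.*

*If these hold, then an arbitrary gerbe $\mathcal G$ has approximation as soon as $\mathcal G^{\mathrm{et}}$ has.*

**(4.5) Corollary.** *Let $L$ be a $k$-kernel. Assume the equivalent conditions of (4.3), or assume those of (4.4) and that $L$ has solvable component group. Then $H^2(k,L)\to H^2(A,L)$ is bijective, and it maps $N^2(k,L)$ onto $N^2(A,L)$.*

For the orderings of a perfect field with $\operatorname{vcd}(k)\le1$, conditions (H) and (Br) hold by [Sch], Thm. 3.1, applied to Weil restrictions. So the corollary contains [FSS], Thm. 3.1c).

The proofs need several lemmas.

**(4.6) Lemma.** *a) Let $\mathcal X\to\mathcal X'$ be smooth. If $\mathcal X'$ and the fibres over its $k$-points have approximation, then so has $\mathcal X$.*

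*b) Suppose that each $A$-point of $\mathcal X$ lifts along some morphism $\mathcal X'\to\mathcal X$, where $\mathcal X'$ has approximation. Then $\mathcal X$ has approximation.*

*c) A gerbe $\mathcal G$ with smooth group has approximation if and only if $\mathcal G(k)\to\mathcal G(A)$ is essentially surjective.*

*Proof.* Let $Y\to\mathcal X_A$ be smooth, and let $y\in Y(A)$. For a), apply approximation to $Y\to\mathcal X'_A$. This gives $x'\in\mathcal X'(k)$ with $Y_{x'}(A)\ne\emptyset$. Then apply it to $Y_{x'}\to(\mathcal X_{x'})_A$. For b), lift the image of $y$ to $\mathcal X'$, and apply approximation to $Y\times_{\mathcal X}\mathcal X'$. For c), note that every section $\operatorname{Spec}A\to\mathcal G_A$ is smooth. $\square$

In particular, if $k$ is dense in $A$, then all open subsets of affine spaces have approximation.

**(4.7)** Let $M$ be a discrete $\Gamma$-module. Let $M'$ be the module of locally constant maps $\operatorname{Hom}_k(A,k_s)\to M$. By Shapiro's lemma, $H^i(\Gamma,M')=H^i(A,M)$. Put $R^i(M)=H^{i-1}(\Gamma,M'/M)$. These relative cohomology groups form a $\delta$-functor, and there are exact sequences
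$$H^{i-1}(k,M)\to H^{i-1}(A,M)\to R^i(M)\to H^i(k,M)\to H^i(A,M).\tag{2}$$
Let $C$ be a smooth commutative $k$-group. By (2) and (4.6c), all gerbes banded by $C$ have approximation if and only if $R^2(C(k_s))=0$.

**(4.8) Lemma.** *Assume (H) and (Br). Then $R^2(M)=0$ if $M$ is torsion or is the group of $k_s$-points of a torus. Moreover $R^3(M)=0$ for all $M$.*

*Proof.* By (2) and the hypotheses, $R^2$ vanishes on the induced modules $\operatorname{Ind}_K^kC_q$. Here we use $H^2(K,\mathbb Z/p)=0$ in characteristic $p$.

Let $M$ be finite and $q$-primary. Choose $K/k$ of degree prime to $q$ such that $\Gamma_K$ acts on $M\oplus C_q$ through a $q$-group. Then $M$ is a direct summand of $\operatorname{Ind}_K^kM$, which has a filtration with quotients $\operatorname{Ind}_K^kC_q$. So $R^2(M)=0$. By passing to limits, $R^2$ vanishes on all torsion modules.

By (2), $R^3$ vanishes on modules coinduced from the trivial subgroup, and on $\mathbb Q$-vector spaces. Dimension shifting gives $R^3(M)=0$ for torsion $M$. The sequence $0\to M\to M\otimes\mathbb Q\to M\otimes\mathbb Q/\mathbb Z\to0$ gives it for torsion-free $M$. Hence it holds for all $M$.

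Finally, $R^2$ vanishes for quasi-trivial tori, by (Br) and Hilbert's Theorem 90. Every torus is the quotient of a quasi-trivial torus by a subtorus, and $R^3=0$. So $R^2$ vanishes for all tori. $\square$

The solvable case of the next lemma is the argument of [W], Prop. 6.6. The use of Sylow normalizers follows Springer.

**(4.9) Lemma.** *Assume (H) and (Br). An étale gerbe $\mathcal G$ has approximation if its group $G$ is solvable, or if the local Galois groups are pro-$\ell$ for one prime $\ell$.*

*Proof.* We use induction on $|G|$, and assume $G\ne1$. If $G$ has a nontrivial abelian characteristic subgroup $N$, apply (4.6a) to $\mathcal G\to\mathcal G/N$. The fibres have approximation by (4.7) and (4.8). This covers the solvable case.

Otherwise let $q=\ell$ if $\ell$ divides $|G|$, and let $q$ be any prime divisor of $|G|$ if it does not. In both cases the number of $q$-Sylow subgroups of $G$ is prime to $\ell$. These subgroups are not normal, since the center of a normal one would be abelian and characteristic. So the pairs $(x,P)$, with $P$ a $q$-Sylow subgroup of $\operatorname{Aut}(x)$, form a subgerbe with a smaller group.

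The fibre of this subgerbe over an $A$-point of $\mathcal G$ is finite étale of degree prime to $\ell$. It has a point over each local field, hence over $A$. Apply (4.6b). $\square$

**(4.10)** We prove Theorem (4.3). Conditions (H) and (Br) are necessary, as one sees from the gerbes banded by the Weil restrictions $R_{K/k}C_q$ and $R_{K/k}\mathbb G_m$.

Conversely, assume them, and let $x\in\mathcal G(A)$. This point is defined over a finite product of fields. By Theorem (2.1) it lifts to a finite subgerbe $\mathcal S$. By (1.6), (4.9) and (4.6c), the functor $\mathcal S(k)\to\mathcal S(A)$ is essentially surjective. $\square$

Over an imperfect field the infinitesimal part of $\mathcal S$ cannot be ignored. We treat it by purely inseparable descent and restricted Lie algebras, as Hochschild [Ho] did for the Brauer group. Recall that homomorphisms from a group scheme of height one correspond to homomorphisms of restricted Lie algebras ([SGA3], VII$_A$, §7). The groups of multiplicative type correspond to the *toral* algebras. These are the commutative ones which, over $\bar k$, have a basis with $e_i^{[p]}=e_i$.

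**(4.11) Lemma.** *Assume (H) and (Br), and let $k$ be dense in $A$. Then every infinitesimal gerbe $\mathcal G$ has approximation.*

*Proof.* First let $\mathcal G$ be banded by a $k$-group $M$ of multiplicative type. There is an exact sequence $1\to M\to T\to Q\to1$, with $T$ a torus and $Q$ a quasi-trivial torus ([CTS], Prop. 1.3). The induced gerbe $\mathcal T$ banded by $T$ has approximation, by (4.8). The morphism $\mathcal G\to\mathcal T$ is smooth. Its fibres over $k$-points are $Q$-torsors, hence open subsets of affine spaces. So (4.6a) applies.

In general, by (4.6a) and the Frobenius filtration, we may assume that the group of $\mathcal G$ has height one. Let $x\in\mathcal G(B)$, where $B\subset A$ is finite étale over $k$. We shall construct an open subset $V$ of an affine space, an fppf gerbe $\mathcal M\to V$ with band of multiplicative type, and a morphism $\mathcal M\to\mathcal G$ along which $x$ lifts. By the first case and (4.6a,b), this suffices.

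*Step 1: descent data.* The relative Frobenius $\mathcal G\to\mathcal G^{(p)}$ kills the inertia, so it factors through $\operatorname{Spec}k$. This gives a point $o\in\mathcal G^{(p)}(k)=\mathcal G(k^{1/p})$, and $x$ becomes isomorphic to $o$ over $B^{1/p}=B\otimes_kk^{1/p}$. The point and the isomorphism descend to a field $K=k(a_1^{1/p},\dots,a_n^{1/p})$ of degree $p^n$. The scheme $Z=\operatorname{Spec}K$ is a torsor under $D=\mu_p^n$.

For a $k$-scheme $T$, let $P(T)$ be the group of pairs $(d,\varphi)$, where $d\in D(T)$ and $\varphi\colon o_{Z_T}\to o_{Z_T}$ is an arrow of $\mathcal G$ lying over $d\colon Z_T\to Z_T$. Over $D$, the functor $P$ is the Weil restriction of a finite Isom scheme along $D\times Z\to D$. So $P$ is an affine group scheme over $k$. It acts on $Z$ through $D$, and $o$ defines a morphism $[Z/P]\to\mathcal G$.

A homomorphic section $D_T\to P_T$ is the same as a descent datum on $o$ along $Z_T\to T$. The descended object is the composite $T=[Z_T/D_T]\to[Z/P]\to\mathcal G$. Thus $x$ comes from a section $s\colon D_B\to P_B$. All objects of $\mathcal G(\bar k)$ are isomorphic, so any two sections over $\bar k$ are conjugate under $P(\bar k)$.

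*Step 2: a family of subgroups.* Let $\mathfrak p\to\mathfrak d$ be the map of Lie algebras induced by $P\to D$. It is surjective because $s$ exists. Put $r=\dim\mathfrak p$. Let $m$ be the largest dimension of a toral subalgebra of $\mathfrak p_{\bar k}$; the section $s$ shows that $m\ge n$.

For $u\in\mathfrak p_{\bar k}$ put $u_i=u^{[p]^{r+i}}$, and let $\mathfrak t_u$ be the span of the $u_i$ for $i\ge0$. The restricted subalgebra generated by $u$ is commutative, and $[p]$ is semilinear on it. By the Fitting decomposition, $\mathfrak t_u$ is toral.

Let $V$ be the open subset of the affine space $\mathfrak p$ where $u_0,\dots,u_{m-1}$ are linearly independent and their images span $\mathfrak d$. A toral algebra over $\bar k$ equals $\mathfrak t_u$ for $u=\sum c_ie_i$, if the $c_i$ are linearly independent over $\mathbb F_p$. So each of the two open conditions holds somewhere, and $V\ne\emptyset$. The set $V$ is stable under conjugation.

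Over $V$, the $\mathfrak t_u$ form a bundle of toral subalgebras of rank $m$. Let $M\to P_V$ be the corresponding group scheme of height one. The map $M\to D_V$ is faithfully flat, with kernel of multiplicative type. Hence $\mathcal M=[(Z\times V)/M]$ is an fppf gerbe over $V$, banded by this kernel. It maps to $[Z/P]$, and so to $\mathcal G$.

*Step 3: lifting $x$.* Let $F$ be a factor field of $B$, and let $\mathfrak z\subset\mathfrak p_F$ be the centralizer of $s(\mathfrak d)$. We claim that $\mathfrak z$ meets $V$. Take $v\in V(\bar k)$. The surjection $M_v\to D_{\bar k}$ splits, which gives a section of $P\to D$ whose Lie algebra commutes with $v$. By Step 1 this section is conjugate to $s$. So a conjugate of $v$ lies in $\mathfrak z\cap V$.

Since $F$ is infinite, there is $u\in\mathfrak z\cap V(F)$. The algebra $\mathfrak t_u+s(\mathfrak d)$ is toral. By the maximality of $m$ it equals $\mathfrak t_u$. Therefore $s$ factors through $M_u$, and $x$ lifts to $\mathcal M$ over $F$. $\square$

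The last lemma is a form of the classical approximation of maximal tori, due to Kneser and Harder.

**(4.12) Lemma.** *Let $k$ be dense in $A$. Let $\mathcal G$ be a gerbe with reductive group, and let $\mathcal N$ be as in (1.4). Then $\mathcal N^{\mathrm{et}}$ has approximation.*

*Proof.* The gerbe $\mathcal N^{\mathrm{et}}$ corresponds to an extension $\Pi$ of $\Gamma$ by the Weyl group $W$, and $\Pi$ acts on the root system. The stabilizer of a base maps isomorphically onto $\Gamma$. This makes $W$ an étale $k$-group, with $\mathcal N^{\mathrm{et}}\cong BW$.

Let $Q$ be the $k$-torus whose character module is the weight lattice. The group $W$ acts faithfully on $Q$. The ring $k_s[Q]^W$ is a polynomial ring in the orbit sums of the fundamental weights ([Bou], VI, §3.4, Thm. 1), and $\Gamma$ permutes these. So $Q/W$ is an affine space over $k$.

Over a dense open subset $V\subset Q/W$, the quotient map is a $W$-torsor. This gives $V\to BW$. The fibre over a $W$-torsor, defined over a field $F\supset k$, is a dense open subset of the corresponding twist of $Q$. It has an $F$-point, since tori are unirational and $F$ is infinite. So every $A$-point of $BW$ lifts to $V$. Apply (4.6b). $\square$

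**(4.13)** We prove Theorem (4.4). Clearly (iii) $\Rightarrow$ (ii), and the gerbes banded by $R_{K/k}\mathbb G_m$ give (ii) $\Rightarrow$ (i).

Assume (Br). By Kummer and Artin–Schreier theory, every $A$-point of $B(R_{K/k}C_q)$ lifts to $R_{K/k}\mathbb G_m$ or to $R_{K/k}\mathbb G_a$. So (H) holds, by density and (4.6b,c).

A finite gerbe $\mathcal S$ with solvable component group has approximation, by (4.9), (4.11) and (4.6a) applied to $\mathcal S\to\mathcal S^{\mathrm{et}}$. By Theorem (2.1) and (4.6b), so has every gerbe with smooth solvable group.

Next let the group of $\mathcal G$ be reductive. The fibres of $\mathcal N\to\mathcal N^{\mathrm{et}}$ are banded by tori. So $\mathcal N$ has approximation by (4.12) and (4.6a), and $\mathcal G$ has it by (1.4) and (4.6b).

By Lemma (1.5), a gerbe with connected group is now built up from gerbes known to have approximation: their groups are infinitesimal, unipotent, reductive, or abelian varieties. So it has approximation, by (4.6a). For arbitrary $\mathcal G$, apply (4.6a) to $\mathcal G\to\mathcal G^{\mathrm{et}}$. This gives the last assertion of the theorem, and (iii) follows by (4.9). $\square$

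*Proof of Corollary (4.5).* Let $Z$ be the center of $G(k_s)$, where $G$ is the group of $L$. It is the Galois module of $k_s$-points of a smooth commutative $k$-group. The theorems and (4.7) give $R^2(Z)=0$, and (4.8) gives $R^3(Z)=0$. By (2), restriction to $A$ is bijective on $H^2(k,Z)$ and injective on $H^3(k,Z)$. The obstruction to $H^2(k,L)\ne\emptyset$ lies in $H^3(k,Z)$, and when it vanishes $H^2(k,L)$ is a torsor under $H^2(k,Z)$ ([FSS], (1.21) and (1.24)). This proves the first assertion. The second is then the local-global principle. $\square$

**(4.14) Remarks.** 1. Theorem (4.3) fails if two primes are allowed. Let $\Gamma$ be the maximal prosolvable quotient of the free product $\mathbb Z_3*\mathbb Z_5$. In an extension of $\Gamma$ by a finite solvable group, any splittings over the two factors extend to a splitting. In particular $\operatorname{cd}\Gamma\le1$, so $\Gamma$ is the absolute Galois group of a field $k$ of characteristic zero ([FJ], Cor. 23.1.2). Let $A$ be the product of the fixed fields of the two factors. Then (H) and (Br) hold. But any $3$-cycle and any $5$-cycle generate the alternating group $\mathfrak A_5$. So $H^1(k,\mathfrak A_5)\to H^1(A,\mathfrak A_5)$ is not surjective.

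2. We do not know whether solvability can be dropped in Theorem (4.4). Suppose that it can, and let $N$ be a finite group. Take $k_0=\mathbb Q$ and $k=\mathbb Q^{\mathrm{ab}}$, so that (Br) holds. Let $S$ consist of distinct primes $q_g$ not dividing $|N|$, one for each $g\in N$. Above $q_g$, prescribe the $\langle g\rangle$-torsor given by the Kummer class of $1-\zeta_{q_g}$, which is totally ramified. Approximation for $BN$ gives a homomorphism $\Gamma\to N$ whose image meets every conjugacy class. Such a homomorphism is surjective.

## 5. Applications

**(5.1)** Let $G$ be a smooth $k$-group and $X$ a homogeneous $G$-space, with geometric stabilizer $H$. We do not assume $H$ smooth. The stack $[X/G]$ is a gerbe with group $H$. A point of it over $F$ is a $G$-torsor over $F$ which *dominates* $X$, that is, which is equipped with an equivariant map to $X_F$. We obtain the following counterparts of [FSS], Thms. 5.2 and 5.3.

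**(5.2) Theorem.** *a) Suppose that finite gerbes satisfy the local-global principle for $\mathcal F$, and that $H$ is affine or $\mathcal F$ is compact. If $X$ is dominated by a $G$-torsor over each $F\in\mathcal F$, then it is dominated by one over $k$.*

*b) Assume the equivalent conditions of (4.3), or assume those of (4.4) and that $H/H^0$ is solvable. If $X$ has a point over each local field, then $X$ is dominated by a $G$-torsor over $k$ which is trivial over $A$.*

*Proof.* For a), apply Theorem (3.2) to $[X/G]$. For b), apply approximation to the smooth morphism $X_A\to[X/G]_A$. $\square$

If $H^1(k,G)$ is trivial, both parts give $X(k)\ne\emptyset$. Since transcendental extensions are allowed in $\mathcal F$, we also get a statement on Galois sections.

**(5.3) Corollary.** *Let $X$ be a homogeneous space of $\mathrm{GL}_n$ or $\mathrm{SL}_n$ over a perfect field $k$. If $\Gamma_{k(X)}\to\Gamma$ has a homomorphic section, then $X(k)\ne\emptyset$.*

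*Proof.* The section makes $\Gamma$ $\mathcal F$-projective for $\mathcal F=\{k(X)\}$. Apply (3.2) and (5.2a). $\square$

Our last application includes the field $\mathbb Q^{\mathrm{ab}}\cap\mathbb Q_\ell$. It has virtual cohomological dimension two, and is the $\ell$-adic counterpart of the field $\mathbb Q^{\mathrm{ab}}\cap\mathbb R$ covered by [FSS]. For the harder problem over number fields themselves, where the Brauer–Manin obstruction enters, see [DLA] and [De].

**(5.4) Corollary.** *Let $k_0$ be a global field and $S\ne\emptyset$ a finite set of places. Let $k$ be a separable algebraic extension of $k_0$ which contains the maximal abelian extension in which $S$ splits completely. Then a gerbe over $k$ with solvable component group has a $k$-point if it has a point over the local field at each place above $S$. It also has approximation at these places.*

*Proof.* By (4.2) and (4.4) it suffices to verify (Br). Let $\beta\in\operatorname{Br}(K)$ vanish over $K\otimes_kA$. Then $\beta$ comes from a class $\beta_1$ over a finite extension $K_1\subset K$ of $k_0$, with $\beta_1$ trivial at the places above $S$. Let $n$ be the order of $\beta_1$. Let $S'$ be the finite set of places of $k_0$ above which $\beta_1$ has a nonzero invariant. It is disjoint from $S$.

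By the Grunwald–Wang theorem ([AT], Ch. X), there is a cyclic extension $k'/k_0$ which splits completely at $S$, is complex at the real places of $S'$, and has local degree divisible by $n\cdot[K_1:k_0]!$ at the finite places of $S'$. Then $K_1k'\subset K$, and all invariants of $\beta_1$ vanish over $K_1k'$. Hence $\beta=0$. $\square$

## References

[AOV] D. Abramovich, M. Olsson, A. Vistoli, Tame stacks in positive characteristic. Ann. Inst. Fourier **58** (2008).

[AT] E. Artin, J. Tate, Class Field Theory. Benjamin, New York, 1968.

[Bou] N. Bourbaki, Groupes et algèbres de Lie, Ch. IV–VI. Hermann, Paris, 1968.

[CGR] V. Chernousov, P. Gille, Z. Reichstein, Reduction of structure for torsors over semilocal rings. Manuscripta Math. **126** (2008).

[CTS] J.-L. Colliot-Thélène, J.-J. Sansuc, Principal homogeneous spaces under flasque tori: applications. J. Algebra **106** (1987).

[CGP] B. Conrad, O. Gabber, G. Prasad, Pseudo-reductive Groups. Second edition, Cambridge, 2015.

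[DLA] C. Demarche, G. Lucchini Arteche, Le principe de Hasse pour les espaces homogènes : réduction au cas des stabilisateurs finis. Compositio Math. **155** (2019).

[De] J. L. Demeio, Solvable descent and the Grunwald problem for solvable groups. arXiv:2604.18099.

[FSS] Y. Z. Flicker, C. Scheiderer, R. Sujatha, Grothendieck's theorem on non-abelian $H^2$ and local-global principles. J. Amer. Math. Soc. **11** (1998).

[FJ] M. Fried, M. Jarden, Field Arithmetic. Third edition, Springer, Berlin, 2008.

[G] J. Giraud, Cohomologie non abélienne. Springer, Berlin, 1971.

[H] D. Haran, On the cohomological dimension of Artin–Schreier structures. J. Algebra **156** (1993).

[HJ1] D. Haran, M. Jarden, The absolute Galois group of a pseudo real closed field. Ann. Scuola Norm. Sup. Pisa **12** (1985).

[HJ2] D. Haran, M. Jarden, The absolute Galois group of a pseudo $p$-adically closed field. J. reine angew. Math. **383** (1988).

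[Ho] G. Hochschild, Simple algebras with purely inseparable splitting fields of exponent 1. Trans. Amer. Math. Soc. **79** (1955).

[K] J. Koenigsmann, Relatively projective groups as absolute Galois groups. Israel J. Math. **127** (2002).

[LMB] G. Laumon, L. Moret-Bailly, Champs algébriques. Springer, Berlin, 2000.

[LA] G. Lucchini Arteche, Extensions of algebraic groups with finite quotient and nonabelian 2-cohomology. J. Algebra **492** (2017).

[Mi] J. S. Milne, Arithmetic Duality Theorems. Second edition, 2006.

[Sch] C. Scheiderer, Hasse principles and approximation theorems for homogeneous spaces over fields of virtual cohomological dimension one. Invent. Math. **125** (1996).

[SGA3] M. Demazure, A. Grothendieck, Schémas en groupes. Lect. Notes Math. **151–153**, Springer, Berlin, 1970.

[Sp] T. A. Springer, Nonabelian $H^2$ in Galois cohomology. Proc. Symp. Pure Math. **9** (1966).

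[W] G. Wilkes, Relative extensions and cohomology of profinite groups. arXiv:2209.06492.

[Z] P. Zalesskii, Relatively projective profinite groups. arXiv:2209.14648.
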